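# Kantorovich contraction for underdamped Langevin diffusions without growth conditions on the force

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Li proved that the underdamped Langevin semigroup contracts a weighted Kantorovich cost, with prefactor one, when the local Lipschitz constant of the force grows like $|x|^\ell$, the potential grows at least like $|x|^m$, and $3\ell<2m$. We prove such a contraction under a Lyapunov condition alone. The force may grow arbitrarily fast, be singular, or fail to be a gradient. The rate involves no Lipschitz constant. On $\mathbb R^d$ we give it in closed form, and a second construction matches the mixing rate up to a covering number. For the class of costs used by Huang and Li, we show that the exact threshold is $\ell\le m$.

## 1. Introduction

Let $O\subset\mathbb R^d$ be open and connected, let $b:O\to\mathbb R^d$ be continuous, and let $\gamma>0$. On $E=O\times\mathbb R^d$, with points $\xi=(x,v)$, consider
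$$dX_t=V_t\,dt,\qquad dV_t=(b(X_t)-\gamma V_t)\,dt+\sqrt{2\gamma}\,dW_t. \tag{1}$$
The generator is $\mathcal L=v\cdot\nabla_x+(b-\gamma v)\cdot\nabla_v+\gamma\Delta_v$ and the semigroup is $P_t$. For a cost $\rho\ge0$ on $E^2$, let $\mathcal W_\rho(\mu,\nu)$ be the infimum of $\int\rho\,d\pi$ over couplings $\pi$ of $\mu$ and $\nu$. We say that $\rho$ *contracts at rate $c$* if
$$\mathcal W_\rho(\mu P_t,\nu P_t)\le e^{-ct}\,\mathcal W_\rho(\mu,\nu)\qquad\text{for all }t\ge0\text{ and all probability measures }\mu,\nu. \tag{2}$$
Given a weight $F\ge1$, write
$$S(\xi,\xi')=F(\xi)+F(\xi'),\qquad \rho_*=(1\wedge|\xi-\xi'|)\,S.$$
Two costs are *comparable* if each is bounded by a constant times the other. When $b=-\nabla U$, put
$$\mathcal V=U(x)+\tfrac14|v|^2+\tfrac14|v+\gamma x|^2 .$$

### Known results

Exponential convergence with a prefactor is known for superlinear and singular forces, in weighted total variation [MSH, HeM] and in $L^2$ [CHSG]. The estimate (2) was known under much stronger hypotheses.

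Eberle, Guillin and Zimmer [EGZ1] proved (2) for globally Lipschitz forces and raised the locally Lipschitz case in their Remark 2.5. Schuh [S] obtained dimension-free rates for a subclass of globally Lipschitz forces. Guillin, Le Bris and Monmarché [GLM] treated locally Lipschitz forces under a smallness condition.

The best result I know for superlinear forces is that of Huang and Li [HL]. They take $O=\mathbb R^d$, $b=-\nabla U$, $U\ge0$, and assume
$$\begin{gathered}U(x)\ge a_0|x|^m-a_1,\qquad |\nabla U(x)-\nabla U(x')|\le L_1(1+|x|^\ell+|x'|^\ell)|x-x'|,\\ x\cdot\nabla U\ge L_2|x|^2\ \text{ for large }|x|,\qquad x\cdot\nabla U\ge L_3U-K_2,\end{gathered}\tag{H}$$
where $m\ge2$, $a_0,L_3>0$ and $L_2>\gamma^2/4$. If moreover $3\ell<2m$, they prove (2) for an explicit cost comparable to $\rho_*$, with $F=e^{\mathcal V/4}$. For potentials growing like $|x|^p$, this requires $p<6$.

### New results

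Our standing hypothesis is the following.

**(L)** There is $F:E\to[1,\infty)$, of class $C^1$ in $x$ and $C^2$ in $v$, with compact sublevel sets, such that $\mathcal LF\le\lambda(B-F)$ for some $\lambda,B>0$.

Put $\mathcal C=\{F\le4B\}$. At a minimum of $F$ we have $\mathcal LF\ge0$. Hence $B\ge\min F\ge1$, and $\mathcal C$ has nonempty interior.

**Theorem 1.** Assume (L). There are $c\in(0,\lambda/8]$ and a continuous symmetric function $\psi:E^2\to[1,2]$ with the following properties.

**(a)** With $\varepsilon=2c/(\lambda B)$, the function $\rho_0=\mathbf 1_{\xi\ne\xi'}(\psi+\varepsilon S)$ is a metric and contracts at rate $c$.

**(b)** If $b$ is locally Lipschitz, there is a continuous symmetric cost $\rho_1$ that contracts at the same rate $c$ and satisfies
$$C^{-1}\rho_*\le\rho_1\le\min\{2S,\ C\,\Omega^9|\xi-\xi'|\}$$
for a constant $C$ and a continuous function $\Omega$. If $O=\mathbb R^d$, and $F$ and the local Lipschitz constant of $b$ grow polynomially, then $\Omega$ can be taken to grow polynomially.

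**(c)** Suppose that, for some nondecreasing unbounded function $g>0$ and constants $C_0,L>0$,
$$\mathcal LF\le C_0-F\,g(F),\qquad |b(x)-b(x')|\le L\,g\big(F(\xi)\vee F(\xi')\big)\,|x-x'|. \tag{3}$$
Then there is a continuous symmetric cost $\rho_2$, comparable to $\rho_*$, that contracts at rate $c$.

The costs $\rho_1$ and $\rho_2$ are obtained from $\rho_0$ by formulas (12) and (13). Parts (a) and (b) cover potentials of every polynomial or faster growth (Corollary 4). They also cover confined Lennard-Jones particle systems, for which a function satisfying (L) is constructed in [HeM].

A drift condition cannot be avoided. If a cost comparable to $\mathbf 1_{\xi\ne\xi'}S$ contracts and $F$ is integrable for an invariant law, then (2) gives $P_tF\le Ce^{-ct}F+C$.

To state the rates, let $\|\mu-\nu\|_{TV}=\sup_A|\mu(A)-\nu(A)|$ and define the mixing time
$$t_*=\inf\{t:\ \|P_t(\xi,\cdot)-P_t(\xi',\cdot)\|_{TV}\le\tfrac12\ \text{ for all }\xi,\xi'\in\mathcal C\}.$$

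**Theorem 2.** Assume (L). Theorem 1 holds with either of the following rates.

**(a)** Let $O=\mathbb R^d$. Choose $R,T>0$ such that, with $\omega=\gamma+1/T$ and $\Lambda=\omega^2R^2/(\gamma T)$,
$$\mathcal C\subset\{|x|\le R,\ |v+\omega x|\le\omega R\},\qquad 3\sup_{|x|\le10R}|b|\le\frac{\omega R}T,\qquad \Lambda\ge66d. \tag{4}$$
Any $R>\max_{\mathcal C}|x|$ and any sufficiently small $T$ will do. Then one can take
$$c=\min\Big\{\frac\lambda8,\ \frac{6\Lambda}{T}e^{-7500\Lambda}\Big\},$$
with $\psi$ given by the explicit formula (9).

**(b)** Let $O$ be arbitrary. Let $k\ge\max\{22\sup_{\{F\le256B\}}|b|,\sqrt{\gamma\lambda}\}$ and $\tau_0=\gamma/(72k)^2$. Cover $\{F\le16B\}$ by $n_*$ Borel sets, each of diameter at most $k\tau_0^2/4$ in $x$ and at most $k\tau_0$ in $v+\gamma x$. Then $0<t_*<\infty$, and one can take
$$c=\min\Big\{\frac\lambda{48},\ \frac1{700\,n_*t_*}\Big\}.$$
Conversely, every rate for which Theorem 1(a) holds satisfies $c\le(\log8)/t_*$.

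**Theorem 3 (sharp threshold).** Let $F=e^{\mathcal V/4}$, as in [HL].

**(a)** Under (H), Theorems 1(a), 1(b) and 2 apply for every $\ell\ge0$. If $\ell\le m$, a cost comparable to $\rho_*$ contracts.

**(b)** For every $\gamma>0$ and $\ell>m\ge2$, there is a potential on $\mathbb R$ satisfying (H) for which no cost comparable to $\rho_*$ satisfies (2), even with a constant prefactor.

**Corollary 4.** Let $0\le U_0\in C^1(\mathbb R^d)$ satisfy $x\cdot\nabla U_0\ge\alpha(U_0+|x|^2)-K_0$, where $0<\alpha\le1$. Take $U=\kappa U_0$ with $\kappa\ge1$, and put $\Pi=\kappa+\gamma+1/\gamma$. Then (L) holds with $F=1+\mathcal V$. For a constant $C=C(U_0,d)$, the two rates of Theorem 2 satisfy, respectively,
$$c\ge\frac{\gamma\kappa}{\kappa+\gamma^2}\,e^{-C(\kappa+\kappa^{3/2}/\gamma)}\qquad\text{and}\qquad c\ge\frac{\Pi^{-C}}{1+\min\{t_*,t_{\rm rel}\}}.$$
Here $t_{\rm rel}$ is any time at which $P_t$ has norm at most $1/2$ on mean-zero functions in $L^2$ of the Gibbs measure.

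The first rate has the overdamped order $1/\gamma$ as $\gamma\to\infty$. The second loses only a polynomial factor against the mixing time, so it has the correct exponential order for deep wells.

When $t_{\rm rel}=O(1/\gamma)$ as $\gamma\to0$, as for the polynomial-type potentials of [CHSG], the second rate is at least a power of $\gamma$. The rate in [EGZ1, Theorem 2.3] is exponentially small in this limit.

Our rates are not dimension-free, and the numerical constants are not optimized. In Theorem 2(b), $\psi$ is defined through a resolvent rather than in closed form.

### Method and credits

Combining synchronous and reflection couplings comes from [BCK, EGZ1], and an adjustable shift in the kinetic distance is used in [HL]. The additive form of $\rho_0$ follows [HaM, EGZ2]. Duality with doubling of variables follows [NPS]; see also [P]. The resolvent construction is in the spirit of the metrics built from stopping times in [BDK].

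The new step is to minimize over the shift. This gives a distance whose drift is controlled by the size of the force alone. The rate is then fixed on one compact set, and the Lipschitz constant enters afterwards, in a modification near the diagonal that preserves the rate.

## 2. A pointwise criterion

We use three standard facts.

1. Equation (1) has a non-explosive weak solution, unique in law. It is Markov in any filtration for which its driver is a Brownian motion.
2. The map $(t,\xi)\mapsto P_t(\xi,\cdot)$ is weakly continuous.
3. For $t>0$, $P_t(\xi,\cdot)$ charges every nonempty open subset of $E$.

Indeed, up to the exit from a compact set, the law is given by Girsanov's formula relative to the Gaussian process with $b=0$. By (L), $\mathbb P_\xi(\sup_{s\le t}F\ge n)\le(F(\xi)+\lambda Bt)/n$, which removes the localization. For the third fact, take a smooth path in $O$ with prescribed end positions and velocities. The Gaussian process stays in any phase-space tube around it with positive probability.

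From a point $\zeta=(\xi,\xi')$ we run two copies of (1), driven by $W$ and $W'$, in one of three ways:

- *synchronous*: $W'=W$;
- *reflection*: $W'=(I-2ee^{\mathsf T})W$ for a fixed unit vector $e$;
- *independent*.

The joint system has continuous coefficients, so it has a weak solution $\zeta_s$ [IW, Ch. IV], which does not explode by fact 1. Fix one such solution for each starting point and coupling.

Let $\varsigma$ be the exit time from a small ball about $\zeta$. Then $\mathbb P(\varsigma\le s)=o(s)$. For locally bounded $\varphi$, define
$$\mathcal A\varphi(\zeta)=\limsup_{s\downarrow0}s^{-1}\big(\mathbb E\varphi(\zeta_{s\wedge\varsigma})-\varphi(\zeta)\big).$$
This does not depend on the ball and is subadditive in $\varphi$. For every coupling, $\mathcal AS\le\lambda(2B-S)$. We use two rules.

*Comparison.* If $\varphi\le\tilde\varphi$ near $\zeta$, with equality at $\zeta$, then $\mathcal A\varphi(\zeta)\le\mathcal A\tilde\varphi(\zeta)$. So to bound $\mathcal A$ of a minimum, we may freeze the minimizer.

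*Chain rule.* Suppose the $\varphi_i(\zeta_s)$ are Itô processes up to time $\varsigma$, with bounded drifts and continuous diffusion coefficients. Let $\Gamma(\varphi_i,\varphi_j)$ be half their covariation density at time $0$, and write $\Gamma\varphi=\Gamma(\varphi,\varphi)$. If $H$ is $C^2$ and nondecreasing in each variable, Itô's formula gives
$$\mathcal AH(\varphi_1,\varphi_2,\dots)\le\sum_i\partial_iH\,\mathcal A\varphi_i+\sum_{i,j}\partial_{ij}H\,\Gamma(\varphi_i,\varphi_j).$$
In particular, for $a>0$,
$$\mathcal A(-e^{-a\varphi})\le ae^{-a\varphi}(\mathcal A\varphi-a\Gamma\varphi). \tag{5}$$

**Lemma 5.** Let $\rho\ge0$ be lower semicontinuous, locally bounded and zero on the diagonal. Suppose that at each off-diagonal point one of the three couplings gives $\mathcal A\rho\le-c\rho$. Then $\rho$ contracts at rate $c$.

*Proof.* By Kantorovich duality [V, Theorem 5.10], $\mathcal W_\rho(\mu,\nu)$ is the supremum of $\mu(g_1)-\nu(g_2)$ over $g_1,g_2\in C_b(E)$ with $g_1(\xi)-g_2(\xi')\le\rho(\xi,\xi')$. It therefore suffices to show, for each such pair, that
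$$D(t,\zeta):=P_tg_1(\xi)-P_tg_2(\xi')\le e^{-ct}\rho(\zeta).$$
Suppose this fails. Then for small $\eta>0$ the function
$$\Phi(t,\zeta)=D(t,\zeta)-e^{-ct}\rho(\zeta)-\eta\big(S(\zeta)+(2\lambda B+1)t\big)$$
is positive somewhere. It is upper semicontinuous and $\{\Phi\ge0\}$ is compact, so it has a positive maximum at some $(t_0,\zeta_0)$. We have $t_0>0$ by the choice of $g_1,g_2$. The point $\zeta_0$ is off the diagonal because $g_1\le g_2$.

Run the coupling provided at $\zeta_0$, and put $s'=s\wedge\varsigma$ for $s<t_0$. Each component is Markov in the joint filtration, so $\mathbb ED(t_0-s',\zeta_{s'})=D(t_0,\zeta_0)$. Moreover,
$$\mathbb E\,e^{cs'}\rho(\zeta_{s'})\le\rho(\zeta_0)+o(s),\qquad \mathbb ES(\zeta_{s'})\le S(\zeta_0)+2\lambda B\,\mathbb Es'.$$
Hence $\mathbb E\Phi(t_0-s',\zeta_{s'})\ge\Phi(t_0,\zeta_0)+\eta s-o(s)$, which contradicts maximality. ∎

Let $0<c\le\lambda/8$. Call a continuous symmetric $\psi:E^2\to[1,2]$ a *barrier of rate $c$* if at each off-diagonal point some coupling gives
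$$\mathcal A\psi\le-8c\,\mathbf 1_{\mathcal C\times\mathcal C}.$$

**Lemma 6.** If $\psi$ is a barrier of rate $c$, then $\rho_0$ is a metric and satisfies the hypotheses of Lemma 5. Moreover $\rho_0\le2S$, and $t_*\le(\log8)/c$.

*Proof.* The triangle inequality follows from $1\le\psi\le2$, and lower semicontinuity is clear. Recall that $\varepsilon\lambda B=2c$. If $S\le4B$, both points lie in $\mathcal C$, and
$$\mathcal A\rho_0\le-8c+4c-\lambda\varepsilon S\le-c\rho_0.$$
If $S>4B$, then
$$\mathcal A\rho_0\le-\lambda\varepsilon S/2\le-2c-\lambda\varepsilon S/4\le-c\rho_0.$$
Since $\varepsilon\le1/(4B)$, we have $\rho_0\le2S$ everywhere and $\rho_0\le4$ on $\mathcal C^2$. Since $\rho_0\ge\mathbf 1_{\xi\neq\xi'}$, Lemma 5 gives $\|P_t(\xi,\cdot)-P_t(\xi',\cdot)\|_{TV}\le4e^{-ct}$ on $\mathcal C^2$. ∎

## 3. A kinetic distance with a variable time scale

Write $z=x-x'$, $p=v-v'+\gamma z$ and $\hat b=|b(x)-b(x')|$. For $\tau>0$, put
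$$q=q_\tau=p+z/\tau,\qquad u=|z|/\tau,\qquad r_\tau=|q|+3u.$$
Then
$$|p|+2|z|/\tau\le r_\tau\le|p|+4|z|/\tau. \tag{6}$$

**Lemma 7.** Fix $\tau$. Under the synchronous coupling, and for $q\ne0$ also under reflection with $e=q/|q|$,
$$\mathcal Ar_\tau\le\hat b+(4|q|-2u)/\tau. \tag{7}$$
In the first case $\Gamma r_\tau=0$, and in the second $\Gamma r_\tau=4\gamma$.

*Proof.* We have
$$\dot z=q-(\gamma+1/\tau)z,\qquad dq=\big(b(x)-b(x')+\dot z/\tau\big)dt+\sqrt{2\gamma}\,d(W-W').$$
Thus $u$ is absolutely continuous, with $\dot u\le|q|/\tau-(\gamma+1/\tau)u$ almost everywhere.

Under the synchronous coupling, $|q|$ is also absolutely continuous, with derivative at most $\hat b+|q|/\tau+(\gamma+1/\tau)u$.

Under reflection, the noise of $q$ is $2\sqrt{2\gamma}\,e\,(e\cdot dW)$. The norm is smooth near $q\neq0$, and its second derivative in the direction $e$ vanishes at the starting point. So the same bound holds for $\mathcal A|q|$, and $\Gamma|q|=4\gamma$.

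Adding the bounds and dropping the term $-2\gamma u$ gives (7). ∎

The *natural coupling for $\tau$* is the synchronous one if $q_\tau=0$, and this reflection otherwise. Given $k>0$, define
$$N=\inf_{\tau>0}N_\tau,\qquad N_\tau=k\sqrt\tau+r_\tau/\sqrt\tau.$$
Off the diagonal, (6) shows that $N_\tau\to\infty$ locally uniformly as $\tau\to0$ or $\tau\to\infty$. So the infimum is attained there and $N$ is continuous there. On the diagonal $N=0$, and continuity follows from upper semicontinuity. The function $N$ is symmetric.

**Lemma 8.** At an off-diagonal point, let $\tau$ be a minimizer. Then $N\ge\frac{14}{11}k\sqrt\tau$ and $r_\tau\le N^2/(4k)$. If $\hat b\le k/11$, the natural coupling gives
$$\begin{aligned}&\mathcal AN_\tau\le-\frac{k}{11\sqrt\tau},&&\Gamma N_\tau=0&&\text{if }q=0,\\ &\mathcal AN_\tau\le\frac{5k}{\sqrt\tau},&&\Gamma N_\tau=\frac{4\gamma}\tau&&\text{if }q\ne0.\end{aligned}\tag{8}$$

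*Proof.* The one-sided derivatives in $\tau$ satisfy $-4u\le\tau\partial_\tau^\pm r_\tau\le-2u$, and
$$2\tau^{3/2}\partial^\pm_\tau N_\tau=k\tau-r_\tau+2\tau\partial_\tau^\pm r_\tau.$$
At a minimizer, $\partial^-_\tau N_\tau\le0\le\partial_\tau^+N_\tau$. Therefore
$$|q|+7u\le k\tau\le|q|+11u.$$
In particular $r_\tau\ge\frac3{11}k\tau$, which gives the first bound. The second follows from $N\ge2\sqrt{kr_\tau}$.

If $q=0$, then $u/\tau\ge k/11$, and (7) gives $\mathcal Ar_\tau\le-k/11$. In all cases $|q|\le k\tau$, so $\mathcal Ar_\tau\le5k$. ∎

## 4. Two barriers: proof of Theorem 1(a) and the rates

By Lemmas 5 and 6, it suffices to construct barriers with the rates of Theorem 2. Section 5 derives Theorem 1(b) and (c) from any barrier.

### 4.1 An explicit barrier on $\mathbb R^d$

Assume (4). Put $M=\omega R$, $k=8M/T$ and $a=6000\Lambda$, so that $\Lambda=M^2/(\gamma T)$. Let
$$Q_1=v+\omega x,\qquad Q_2=v'+\omega x',\qquad Q=\tfrac12(Q_1+Q_2).$$
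Note that $Q_1-Q_2=q_T$. Define
$$\begin{gathered}h=\frac{N}{2k\sqrt T}+\frac{|Q|^2}{4M^2}+2\Big(\frac{|x|}R-9\Big)^++2\Big(\frac{|x'|}R-9\Big)^+,\\ \psi=2-\big(e^{-ah}-e^{-5a/4}\big)^+.\end{gathered}\tag{9}$$

On $\mathcal C^2$ we have $r_T\le2M+6R/T\le kT$. Hence $N\le2k\sqrt T$ and $h\le5/4$ there. Where $h>5/4$, $\psi$ takes its maximal value, so $\mathcal A\psi\le0$.

Now fix an off-diagonal point with $h\le5/4$. Freeze a minimizer $\tau$ of $N$ and use the natural coupling. Write $n=N_\tau/(2k\sqrt T)$ and $w=|Q|^2/(4M^2)$, and let $h_\tau$ be $h$ with $N_\tau$ in place of $N$.

*Size bounds.* We have $|x|,|x'|\le10R$, so $\hat b\le2M/(3T)\le k/11$. Also $|Q|\le\sqrt5M$ and $N\le\frac52k\sqrt T$. Lemma 8 gives
$$\tau\le4T,\qquad r_\tau\le\tfrac{25}2M.$$

*The position terms.* Since $|q_T-q_\tau|=|\tau/T-1|\,u\le3u$, we have $|q_T|\le r_\tau$. Hence $|Q_i|\le(\sqrt5+\frac{25}4)M<9\omega R$. Because $\dot x=Q_1-\omega x$ and $\dot x'=Q_2-\omega x'$, the last two terms of $h$ are nonincreasing along paths near the given point.

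*The term $w$.* The drift of $Q$ is
$$\tfrac12\big(b(x)+b(x')\big)+\tfrac1T\big(Q-\tfrac\omega2(x+x')\big),$$
which has norm at most $(\frac13+\sqrt5+10)M/T\le13M/T$. The noise of $Q$ is $\sqrt{2\gamma}\,dW$ in the synchronous case and $\sqrt{2\gamma}(I-ee^{\mathsf T})dW$ under reflection. The second-order Itô term for $w$ is thus at most $\gamma d/(2M^2)\le1/(132T)$. With $y=|Q|/(2M^2)$, we obtain
$$\mathcal Aw\le\frac{13My}T+\frac1{132T}\le\frac{15}T .$$

*Case $q=0$.* By (8), $\mathcal An\le-1/(44T)$, and $\Gamma h_\tau=\gamma y^2$. Completing the square gives $13My/T-a\gamma y^2\le169/(24000\,T)$. Therefore
$$\mathcal Ah_\tau-a\Gamma h_\tau\le\frac1T\Big(-\frac1{44}+\frac1{132}+\frac{169}{24000}\Big)\le-\frac1{125T}.$$

*Case $q\ne0$.* By (8) and $\tau\le4T$, we have $\mathcal An\le5/\tau$ and $\mathcal Aw\le60/\tau$. The noises of $n$ and $w$ are orthogonal, so $\Gamma h_\tau\ge\Gamma n=1/(64\Lambda\tau)$. Therefore
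$$\mathcal Ah_\tau-a\Gamma h_\tau\le\frac{65-93}{\tau}\le-\frac1{125T}.$$

In both cases, comparison and (5) give
$$\mathcal A\psi\le-\frac{a}{125T}e^{-5a/4}=-\frac{48\Lambda}Te^{-7500\Lambda}.$$
So $\psi$ is a barrier with the rate of Theorem 2(a).

### 4.2 A barrier on any connected domain

Take $k$ as in Theorem 2(b), $a=\sqrt{2/\gamma}$, and any $\theta>0$. Define
$$\chi=2(1-e^{-aN})+\frac S{256B},\qquad G=1\wedge(2-4\chi)^+,$$
$$\phi=\int_0^\infty\theta e^{-\theta t}(P_t\otimes P_t)G\,dt,\qquad \psi=1+\min\{\chi,\ 1-\phi/2\}.$$
The function $G$ equals $1$ near $(\xi,\xi)$ for $\xi\in\mathcal C$. By facts 2 and 3, $\phi$ is continuous and $0<\phi\le1$. So $\psi$ is continuous and symmetric, with values in $[1,2]$. Fix an off-diagonal point.

*Suppose $\chi\le1-\phi/2$.* Then $S\le256B$, so $\hat b\le k/11$. Also $e^{-aN}\ge1/2$, so $aN\le1$, and a minimizer $\tau$ satisfies $1/\sqrt\tau\ge ak$. If $q\ne0$, this gives $a\Gamma N_\tau\ge8k/\sqrt\tau$. In both cases of (8),
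$$\mathcal AN_\tau-a\Gamma N_\tau\le-\frac k{11\sqrt\tau}\le-\frac{ak^2}{11}.$$
By comparison, (5) and $k^2\ge\gamma\lambda$,
$$\mathcal A\psi\le-\frac{2k^2}{11\gamma}+\frac\lambda{128}\le-\frac\lambda6 .$$

*Suppose $\chi>1-\phi/2$.* Then $\chi>1/2$, so $G=0$. Under the independent coupling, the semigroup property gives $\mathcal A(-\phi)=-\theta(\phi-G)$. Hence $\mathcal A\psi\le-\theta\phi/2$.

Thus $\psi$ is a barrier of every positive rate
$$c\le\min\Big\{\frac\lambda{48},\ \frac\theta{16}\min_{\mathcal C^2}\phi\Big\}. \tag{10}$$
This proves Theorem 1(a), and $t_*<\infty$ by Lemma 6. Path continuity gives $t_*>0$.

To estimate $\phi$, take $\theta=1/t_*$, $\xi,\xi'\in\mathcal C$ and $t>t_*$. The measure $P_t(\xi,\cdot)\wedge P_t(\xi',\cdot)$ has mass at least $1/2$. By (L), $P_tF\le4B$ on $\mathcal C$. By Markov's inequality, this measure gives mass at least $1/4$ to $\{F\le16B\}$.

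Partition $\{F\le16B\}$ into $n_*$ cells as in the theorem. For two points of one cell, (6) gives $N\le3k\sqrt{\tau_0}=\sqrt\gamma/24$. Then $\chi\le2aN+1/8\le1/4$, so $G=1$. Summing over cells and applying Cauchy–Schwarz,
$$(P_t\otimes P_t)G(\xi,\xi')\ge\frac1{16n_*}.$$
So $\phi\ge1/(16e\,n_*)$ on $\mathcal C^2$. Since $256e<700$, (10) gives the rate of Theorem 2(b). The converse follows from the last step of the proof of Lemma 6, which uses only the contraction of $\rho_0$. ∎

## 5. Continuous costs: proof of Theorem 1(b) and (c)

Let $\rho_0$ come from any barrier. We construct continuous symmetric functions $\sigma\ge0$, vanishing on the diagonal, with the following property.

> (∗) At each off-diagonal point where $\sigma\le2S$, some coupling gives $\mathcal A\sigma\le-\lambda\sigma$.

Then $\min\{\rho_0,\sigma\}=\min\{\psi+\varepsilon S,\sigma\}$ is continuous. Since $\rho_0\le2S$, comparison and Lemmas 5 and 6 show that it contracts at rate $c$.

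Let $f(r)=r-\frac23r^{3/2}$ on $[0,1]$ and $f=1/3$ on $[1,\infty)$. This function is concave and nondecreasing, and $\frac13(r\wedge1)\le f(r)\le r\wedge1$. For $0<r\le1/4$,
$$\tfrac12f\le rf'\le f,\qquad f''=-\tfrac12r^{-1/2}.$$
Let $\Theta>0$ be a sum of a function of $\xi$ and a function of $\xi'$, each as regular as $F$. If $0<r=r_\tau\le1/4$, the chain rule and Lemma 7 give
$$\frac{\mathcal A(\Theta f(r_\tau))}\Theta\le f\,\frac{\mathcal A\Theta}\Theta+f'\,\mathcal Ar_\tau+\Big[4\gamma\frac{|\nabla_v\Theta|+|\nabla_{v'}\Theta|}\Theta-\frac{2\gamma}{\sqrt r}\Big]. \tag{11}$$
The bracket is present only under reflection.

### 5.1 Arbitrary locally Lipschitz forces

Choose a smooth $\delta:E\to(0,\infty)$ such that, at every $\xi$:

- $1/\delta\ge\max\{F,\ 10^4(1+\gamma+1/\gamma+\lambda)\}$;
- $|b(x)-b(x')|\le|x-x'|/\delta(\xi)$ for all $x'\in O$ with $|x-x'|\le\delta(\xi)$;
- $|\nabla_v\delta|\le1$ and $|\mathcal L\delta|\le1$.

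For example, take $\delta=\sum_j\epsilon_j\chi_j$, where $(\chi_j)$ is a locally finite smooth partition of unity with compact supports. Choose $\epsilon_j>0$ so that every positive constant at most $\epsilon_j$ satisfies the first two conditions on $\operatorname{supp}\chi_j$, and so that $\sum_j\epsilon_j(\|\nabla_v\chi_j\|_\infty+\|\mathcal L\chi_j\|_\infty)\le1$. In the polynomial case, $\delta=\epsilon(1+|\xi|^2)^{-j}$ works for large $j$ and small $\epsilon$.

Put $\Omega=(\delta(\xi)^{-12}+\delta(\xi')^{-12})^{1/12}$ and define
$$\Theta_\tau=\tau^{-2}+\tau^2\Omega^{12},\qquad \sigma_1=\inf_{\tau>0}\Theta_\tau f(r_\tau),\qquad \rho_1=\min\{\rho_0,\sigma_1\}. \tag{12}$$

*Locating the minimizer.* Let $\tau_1=\Omega^{-3}$ and $s=\tau/\tau_1$, so that $\Theta_\tau=\Omega^6(s^2+s^{-2})$. By (6), $r_\tau\ge\frac12(1\wedge s^{-1})r_{\tau_1}$. Concavity of $f$ gives
$$\Theta_\tau f(r_\tau)\ge\tfrac14(s^2+s^{-2})(1\wedge s^{-1})\,\Theta_{\tau_1}f(r_{\tau_1}).$$
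The factor on the right is always at least $1/4$, and it exceeds $1$ outside $[1/2,4]$. So the infimum is attained with $1/2\le s\le4$, the function $\sigma_1$ is continuous, and
$$\tfrac12\Omega^6f(r_{\tau_1})\le\sigma_1\le2\Omega^6f(r_{\tau_1}).$$
Since $S\le2\Omega$, this and (6) give the bounds on $\rho_1$ in Theorem 1(b).

*Verification of (∗).* Suppose $\sigma_1\le2S\le4\Omega$, and freeze a minimizer $\tau$. Since $\Theta_\tau\ge2\Omega^6$, we get $r\le6\Omega^{-5}$. Hence $|z|\le1/\Omega\le\delta(\xi)$, and $\hat b\le\Omega\tau u\le u/\tau$. By (7),
$$\mathcal Ar_\tau\le(4|q|-u)/\tau,\qquad\text{where}\quad \Omega^3/4\le1/\tau\le2\Omega^3.$$
Differentiating $\delta^{-12}$ gives
$$\mathcal A\Theta_\tau\le(12+156\gamma)\Omega^2\Theta_\tau,\qquad |\nabla_v\Theta_\tau|+|\nabla_{v'}\Theta_\tau|\le12\Omega\Theta_\tau.$$
The lower bound on $1/\delta$ implies $(12+156\gamma)\Omega^2+\lambda\le\Omega^3/24$.

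Use the natural coupling. If $q=0$, then $u=r/3$, so $f'\mathcal Ar_\tau\le-\Omega^3f/24$. Then (11) gives $\mathcal A\sigma_1\le-\lambda\sigma_1$. If $q\ne0$, (11) gives
$$\frac{\mathcal A\sigma_1+\lambda\sigma_1}{\Theta_\tau}\le9\Omega^3r+48\gamma\Omega-\frac{2\gamma}{\sqrt r}\le54\Omega^{-2}+48\gamma\Omega-\tfrac45\gamma\Omega^{5/2}<0,$$
because $\Omega$ and $\gamma\Omega$ are at least $10^4$. This proves Theorem 1(b).

### 5.2 A cost comparable to $\rho_*$

Assume (3). Fix $\tau$ by $1/\tau=3(C_0+\lambda+L)$. For a constant $K\ge24$ chosen below, set
$$\sigma_2=KSf(r_\tau),\qquad \rho_2=\min\{\rho_0,\sigma_2\}. \tag{13}$$
By (6), $\rho_2$ is comparable to $\rho_*$.

Where $\sigma_2\le2S$, we have $r\le6/K\le1/4$. Write $\bar g=g(F(\xi)\vee F(\xi'))$. By (3),
$$\mathcal AS\le(C_0-\bar g/2)S,\qquad \hat b\le L\bar g\tau u\le\bar g\,r/4 .$$
For the synchronous coupling, (7) and (11) give
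$$\frac{\mathcal A\sigma_2}{\sigma_2}\le C_0-\frac{\bar g}4+\frac{f'}f\,\frac{4|q|-2u}\tau.$$
If $q=0$, the right side is at most $C_0-1/(3\tau)\le-\lambda$. It is also at most $-\lambda$ if $\bar g\ge4(C_0+\lambda+4/\tau)$.

In the remaining case $q\neq0$, and both points lie in a compact set independent of $K$. On that set $|\nabla_vF|\le HF$ for some constant $H$. Reflection gives
$$\frac{\mathcal A\sigma_2+\lambda\sigma_2}{KS}\le C_0+\lambda+\frac4\tau+4\gamma H-2\gamma\sqrt{K/6}.$$
Choose $K$ so that this is nonpositive. Then (∗) holds, which completes the proofs of Theorems 1 and 2. ∎

## 6. The threshold: proof of Theorem 3

For $b=-\nabla U$, direct computation gives
$$\mathcal L\mathcal V=\gamma d-\tfrac\gamma2\big(|v|^2+x\cdot\nabla U\big). \tag{14}$$

**(a)** For $F=e^{\mathcal V/4}$,
$$\frac{\mathcal LF}F=\frac\gamma4\Big(d-\tfrac12|v|^2-\tfrac12x\cdot\nabla U+\tfrac14\big|v+\tfrac\gamma2x\big|^2\Big).$$
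Use $|v+\frac\gamma2x|^2\le(1+s)|v|^2+(1+s^{-1})\gamma^2|x|^2/4$ with $s<1$ close to $1$. Since $L_2>\gamma^2/4$, (H) gives $\mathcal LF/F\le C-2a(1+\log F)$ for some $a>0$, whatever the value of $\ell$.

Hence $\mathcal LF\le C_0-Fg(F)$ with $g(F)=a(1+\log F)$, as in [HL, Proposition 4.1]. In particular (L) holds. If $\ell\le m$, then $1+|x|^\ell\le C(1+U)\le Cg(F)$. So (3) holds and Theorem 1(c) applies.

**(b)** Condition (H) becomes weaker as $\ell$ increases, so we may assume $m<\ell<m+1$. Take
$$U(x)=|x|^m+\gamma^2x^2+\int_0^{|x|}\sin(y^{\ell+1})\,dy.$$
The integral is nonnegative and bounded, because its successive arches alternate in sign and decrease in area. Also $|U''|\le C(1+|x|^\ell)$ and $xU'\ge m|x|^m+2\gamma^2x^2-|x|$. So (H) holds.

Fix $s\in(m,\ell)$. For integers $j\to\infty$, put
$$x=(2\pi j+\tfrac\pi2)^{1/(\ell+1)},\qquad x'=(2\pi j+\tfrac{3\pi}2)^{1/(\ell+1)},\qquad t=x^{-s}.$$
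Let $\xi=(x,0)$ and $\xi'=(x',0)$. Then $|x-x'|\le Cx^{-\ell}$ and $\rho_*(\xi,\xi')\le CF(\xi)x^{-\ell}$.

Drive both solutions by the same $W$. The event $A=\{\sup_{[0,t]}|W|\le1/x\}$ satisfies $\mathbb P(A^c)\le4e^{-x^{s-2}/2}=o(t)$.

On $A$, as long as the positions stay within distance $1$ of $x$, both velocities are at most $C(tx^{m-1}+1/x)\le C/x$ in absolute value. So throughout $[0,t]$ the positions move by at most $Cx^{-s-1}=o(x^{-\ell})$. It follows that $U'(X)-U'(X')=2+o(1)$ on $[0,t]$. Thus, uniformly on $A$,
$$V'_t-V_t=(2+o(1))\,t,\qquad F(X_t,V_t)\ge F(\xi)/C .$$

Let $\vartheta(v)$ be $v$ truncated to $[-\frac12,\frac12]$. Then $\mathbb E\vartheta(V'_t)-\mathbb E\vartheta(V_t)=(2+o(1))t$, and this depends only on the marginal laws. Hence every coupling $\pi$ of $P_t(\xi,\cdot)$ and $P_t(\xi',\cdot)$ satisfies
$$\int(1\wedge|\eta-\eta'|)\,\pi(d\eta,d\eta')\ge(2+o(1))\,t.$$
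The set $\{F(\eta)<F(\xi)/C\}$ has $\pi$-measure $o(t)$. So $\int\rho_*\,d\pi\ge F(\xi)t/C$ for large $j$, and
$$\frac{\mathcal W_{\rho_*}(P_t(\xi,\cdot),P_t(\xi',\cdot))}{\rho_*(\xi,\xi')}\ge\frac{x^{\ell-s}}C\longrightarrow\infty .$$
The ratio also diverges for any comparable cost. ∎

## 7. Proof of Corollary 4, and an example

Put $s^2=\kappa+\gamma^2$. By (14) and $\mathcal V\le U+\frac34|v|^2+\frac{\gamma^2}2|x|^2$, condition (L) holds for $F=1+\mathcal V$ with
$$\lambda=\frac{\alpha\gamma\kappa}{2s^2},\qquad B=1+\frac{\gamma(d+\kappa K_0/2)}\lambda\le Cs^2 .$$
Radial integration gives $U_0\ge\frac\alpha4|x|^2-C$. On $\{F\le256B\}$, each of $|v|^2$, $\gamma^2|x|^2$ and $\kappa|x|^2$ is therefore at most $Cs^2$. So for some $R=R(U_0,d)\ge1$,
$$\{F\le256B\}\subset\{|x|\le R/2,\ |v|\le Rs/2\}.$$

*First rate.* Take $1/T=C_1\kappa/s$ with a large constant $C_1$. Then $s\le\omega\le(1+C_1)s$, condition (4) holds, and
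$$\Lambda\le C\kappa s/\gamma\le C(\kappa+\kappa^{3/2}/\gamma).$$
Since $1/T\ge\gamma\kappa/s^2$, Theorem 2(a) gives the first bound.

*Second rate.* In Theorem 2(b) we can take $k=C\kappa$. Then $n_*\le\Pi^C$ and $\lambda\ge\Pi^{-C}$, so $c\ge\Pi^{-C}/(1+t_*)$. It remains to show that $t_*\le1+C\Pi^2t_{\rm rel}$.

Let $\xi\in\mathcal C$ and $t_1=\Pi^{-C_2}$ with $C_2$ large. With probability at least $0.99$, the Gaussian process with $b=0$ stays in the unit ball about $\xi$ until time $t_1$. By Girsanov's formula and Pinsker's inequality, the laws with and without the force, stopped on leaving this ball, differ by at most $C\kappa\sqrt{t_1/\gamma}\le0.01$ in total variation.

Hence $P_{t_1}(\xi,\cdot)$ is within $1/8$ of the Gaussian time-$t_1$ law conditioned on the ball. Call this law $\nu$. Its Lebesgue density is at most $\Pi^C$, while the Gibbs measure $\mu_*$ has density at least $e^{-C\Pi^2}$ on the ball. By Cauchy–Schwarz,
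$$\|\nu P_{jt_{\rm rel}}-\mu_*\|_{TV}\le2^{-j}e^{C\Pi^2}.$$
This is at most $1/8$ for some integer $j\le C\Pi^2$. The triangle inequality gives the bound on $t_*$. ∎

**Example.** The main example of [HL] has $d=\gamma=1$ and $U=(x^2-1)^2+0.8x+1.2$. The rate reported there satisfies $-\log_{10}c\approx1.07\times10^{58}$.

By (14), $F=1+\mathcal V$ satisfies (L) with $\lambda=2/3$ and $B=21/4$, and $\mathcal C\subset\{|x|\le2.4,\ |v|\le9\}$. Condition (4) holds with $R=2.5$ and $T=1/274$, and then $\Lambda<1.3\times10^8$. Theorem 2(a) gives $-\log_{10}c<5\times10^{11}$.

In Theorem 2(b) we can take $k=2\times10^4$ and $n_*\le3\times10^{31}$. This gives $c\ge\min\{1/72,\ 10^{-35}/t_*\}$. Both bounds remain far below the rate observed numerically in [HL].
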